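\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PSim}{\mathbf{PSim}_+}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}

\title{Where weak approximation fails in adjoint groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas showed that an adjoint group can fail weak approximation with respect to a single valuation, working over rational function fields in many variables over a global field. We prove that this happens over every finitely generated field of characteristic different from $2$ that is not global, at every divisorial valuation. Global fields must be excluded, and there is an explicit example over $\mathbb{Q}(t)$. We also decide, for every Dynkin type other than $F_4$, whether all adjoint groups of that type have weak approximation.
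\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected linear algebraic group over a field $K$, and let $S$ be a finite set of inequivalent discrete valuations of $K$. The group $G$ has \emph{weak approximation with respect to} $S$ if $G(K)$ is dense in the product of the groups $G(K_v)$, $v\in S$, where $K_v$ is the completion. It has \emph{weak approximation} if this holds for all $S$. Stably rational groups have this property, and so do adjoint groups over global fields (\cite{Har68}, \cite[\S7.3]{PR94}). Platonov conjectured that adjoint groups over arbitrary fields are rational, and hence have weak approximation \cite[\S7.3]{PR94}.

Merkurjev \cite{Mer96} disproved rationality by means of $R$-equivalence. Two points of $G(K)$ are \emph{$R$-equivalent} if they are the values at $0$ and $1$ of a rational map $\mathbb{A}^1_K\dashrightarrow G$. The group is \emph{universally $R$-trivial} if $G(E)/R=1$ for every extension $E/K$, as is the case when it is stably rational. Further classical adjoint groups without this property were found in \cite{Gil97,BMT04,BT19}, and over fields of low dimension in \cite{PS17,AB26}.

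Biswas \cite{Bis26} deduced from Merkurjev's examples that weak approximation can fail with respect to a single valuation. The groups have type ${}^2D_n$ with $n$ odd, the field is a rational function field over a global field, and the bound on the number of variables is $3n+4$. Becher and Rasson \cite{BR26} then showed that three variables suffice, over a base field carrying a suitable orthogonal involution whose Clifford algebra has index at least $4$. In both papers the valuation is built for the purpose, so that its residue field contributes a new $R$-equivalence class.

One would like to know for which fields, which valuations and which types the failure occurs. Our first result (Theorem \ref{main}) is that \emph{if $K$ is a finitely generated field of characteristic different from $2$ that is not global, and $v$ is any divisorial valuation of $K$, then for every odd $n\geq3$ some adjoint $K$-group of type ${}^2D_n$ fails weak approximation with respect to $v$}. The theorem also covers curves over local fields, and varieties of dimension at least $3$ over arbitrary fields. Example \ref{example} gives a group over $\mathbb{Q}(t)$ whose rational points are not dense in its $\mathbb{Q}((t))$-points.

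Our second result (Theorem \ref{types}) concerns the types. Adjoint groups of types ${}^1A_n$, ${}^2A_{2n}$, $B_n$, $C_{2n+1}$ and $G_2$ are known to be stably rational. We show that \emph{in every other type, except possibly $F_4$, weak approximation can fail with respect to a single valuation}. The papers cited above provide groups that are not universally $R$-trivial in all the classical types needed, apart from $C_n$ with $n\equiv2\pmod4$. We construct such groups in the remaining types. We do not treat type $F_4$.

For the first result we start from a skew-hermitian form of rank $3$ having a similitude whose multiplier has odd valuation at $v$. We perturb one entry, in a way that is invisible at $v$ and decisive at a second divisor. A count of intersection multiplicities at a point where the two divisors meet then shows that every global proper multiplier has even valuation. This is carried out in \S1, and makes no use of $R$-equivalence. The groups for the second result are constructed in \S2. We pass to weak approximation in \S3 and prove the two theorems in \S4.

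\section{Constructing groups of type $D_n$ from a local ring}

Let $A$ be a central simple algebra of degree $2n$ over a field $K$ of characteristic different from $2$, with an orthogonal or symplectic involution $\sigma$. A \emph{similitude} is an element $g\in A$ whose \emph{multiplier} $\mu(g)=\sigma(g)g$ lies in $K^\times$. It is \emph{proper} if $\Nrd(g)=\mu(g)^n$, which is automatic in the symplectic case. Proper similitudes modulo scalars form an adjoint group $\PSim(A,\sigma)$ of type $D_n$ or $C_n$. We write $\PSim(h)$ when $\sigma$ is adjoint to a hermitian or skew-hermitian form $h$.

The following proposition is the heart of Theorem \ref{main}.

\begin{proposition}\label{local}
Let $\cO$ be a two-dimensional regular local ring whose fraction field $K$ has characteristic different from $2$. Let $f,b$ be a regular system of parameters, and let $v$ be the $f$-adic valuation. Suppose that, for some $c\in\cO$, the polynomial $X^2-X-c^2$ is irreducible over the residue field of $\cO$. Then for every odd $n\geq3$ there is a $K$-algebra of degree $2n$ with an orthogonal involution of nontrivial discriminant such that:
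\begin{enumerate}
\item some proper similitude over $K_v$ has a multiplier of odd valuation;
\item every proper similitude over $K$ has a multiplier of even valuation.
\end{enumerate}
\end{proposition}

The ring $\cO$ is factorial. For a prime element $\pi$, write $v_\pi$, $K_\pi$ and $\kappa(\pi)$ for the valuation, the completion and the residue field. Put $a=1+4c^2$, a unit of $\cO$. Let $\Sigma$ consist of $b$ and the prime divisors of $2$ not associated with $f$. By weak approximation in $K$, we can choose $\epsilon\in K^\times$ so small at $v$ and so large at the primes of $\Sigma$ that $d=f+\epsilon^2b$ satisfies
\begin{equation}\label{d}
d\in fK_v^{\times2},\qquad d\in bK_\pi^{\times2}\quad\text{for all }\pi\in\Sigma.
\end{equation}
Let $Q=(b,f)_K$, with generators $i^2=b$, $j^2=f$, $ij=-ji$. The pure quaternion $u=j+\epsilon i$ satisfies $u^2=d$. Let $h$ be the orthogonal sum of the skew-hermitian form
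\[
\langle i,\,-ai,\,u\rangle
\]
over $Q$ and $(n-3)/2$ hyperbolic planes. Its adjoint involution on $M_n(Q)$ has discriminant $d$, which is not a square because $v(d)=1$. We keep this notation until the end of the section.

\begin{lemma}\label{odd}
Over $K_v$, the form $h$ has a proper similitude with multiplier $-d$.
\end{lemma}
\begin{proof}
Write $d=f\delta^2$ with $\delta\in K_v$. The matrix $g_0=\left(\begin{smallmatrix}2c&a\\1&2c\end{smallmatrix}\right)$ has determinant $-1$ and multiplies the quadratic form $\langle1,-a\rangle$ by $-1$. Also $\bar{j}ij=fi$. Hence $\delta g_0j$ is a similitude of $\langle i,-ai\rangle$ with multiplier $-d$ and reduced norm $d^2$. On $\langle u\rangle$, the element $u$ is a similitude with multiplier $-d$ and reduced norm $-d$. On each hyperbolic plane use $\operatorname{diag}(1,-d)$. The sum of these similitudes has reduced norm $(-d)^n$.
\end{proof}

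Now let $\lambda\in K^\times$ be the multiplier of a proper similitude of $h$. Such a multiplier is a norm from the discriminant extension \cite[(13.38)]{KMRT98}:
\begin{equation}\label{norm}
\lambda\in N_{K(\sqrt d)/K}\bigl(K(\sqrt d)^\times\bigr).
\end{equation}

\begin{lemma}\label{length}
Let $\pi$ be a prime of $\cO$ associated with neither $f$ nor $b$. If $v_\pi(\lambda)$ is odd, then $\cO/(\pi,b)$ has even length.
\end{lemma}
\begin{proof}
We first show that the image $\bar b\in\kappa(\pi)^\times$ is a norm from the \'etale algebra $\kappa(\pi)[X]/(X^2-X-c^2)$.

Suppose $\pi$ divides $2$. By \eqref{d} and \eqref{norm}, $\lambda$ is a norm from $K_\pi(\sqrt b)$. As $v_\pi(\lambda)$ is odd, this extension has residue degree $1$. So $\bar b$ is a square, and in particular a norm.

Suppose $\pi$ does not divide $2$. We claim that $Q$ splits over $K_\pi$. If not, its norm form $\langle1,-b,-f,bf\rangle$ has anisotropic reduction, so $d=-\Nrd(u)$ has even valuation. Moreover $d$ is not a square in $K_\pi$, since $u$ is a noncentral element of a division algebra. Then $K_\pi(\sqrt d)$ is an unramified quadratic extension, and \eqref{norm} forces $v_\pi(\lambda)$ to be even. This proves the claim.

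By Morita equivalence, $h_{K_\pi}$ corresponds to a quadratic form Witt equivalent to
\[
e\langle1,-a\rangle\otimes\langle1,-b\rangle\perp e'\langle1,-d\rangle,\qquad e,e'\in K_\pi^\times.
\]
The scalar $\lambda$ is a similarity factor of this form, and of its last summand by \eqref{norm}. It is therefore a similarity factor of $\langle1,-a\rangle\otimes\langle1,-b\rangle$. This form has unit coefficients and $v_\pi(\lambda)$ is odd, so its reduction is hyperbolic by Springer's theorem. Thus $(\bar a,\bar b)$ splits over $\kappa(\pi)$, and $\bar b$ is again a norm.

Put $B=\cO/(\pi)$ and $B'=B[X]/(X^2-X-c^2)$. By hypothesis $B'$ is local, with residue field quadratic over that of $B$. Hence every $B'$-module of finite length has even length over $B$. Write $y_0^2\bar b=N_{B'/B}(y)$ with $0\neq y_0\in B$ and $y\in B'$. Then
\[
2\operatorname{length}_B(B/y_0B)+\operatorname{length}_B(B/\bar bB)=\operatorname{length}_B(B'/yB')
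\]
by \cite[Lemmas A.2.5 and A.2.6]{Ful98}, and the right side is even.
\end{proof}

\begin{lemma}\label{even}
The integer $v(\lambda)$ is even.
\end{lemma}
\begin{proof}
Put $\lambda_0=\lambda\cdot(-b)^{-v_b(\lambda)}$. Both $\lambda$ and $-b$ are norms from the totally ramified extension $K_b(\sqrt b)$, by \eqref{d} and \eqref{norm}. So $\lambda_0$ is the norm of a unit, and its image in $\kappa(b)$ is a square. Factoring $\lambda_0$ in $\cO$ shows that the order of this image, for the discrete valuation ring $\cO/(b)$, is
\[
v(\lambda)+\sum_{\pi\neq f,b}v_\pi(\lambda)\operatorname{length}\bigl(\cO/(\pi,b)\bigr).
\]
This number is even, and so is each term of the sum, by Lemma \ref{length}.
\end{proof}

Lemmas \ref{odd} and \ref{even} together prove Proposition \ref{local}.

\begin{remark}
Similitudes in degree $6$ that are not $R$-trivial go back to \cite{Mer96}; see also \cite{PS17,AB26}. For $\epsilon=0$ the similitude of Lemma \ref{odd} would be defined over $K$. The perturbation keeps it over $K_v$ and removes it over $K$.
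\end{remark}

\section{Constructing groups that are not universally $R$-trivial}

The \emph{type} of an absolutely simple group will include the superscript that records the Galois action on its Dynkin diagram. This section proves the following.

\begin{proposition}\label{nontrivial}
Each of the types
\[
{}^2A_n\ (n\geq3\text{ odd}),\quad C_n\ (n\geq4\text{ even}),\quad{}^{1,2}D_n\ (n\geq4),\quad{}^{3,6}D_4,\quad{}^{1,2}E_6,\quad E_7,\quad E_8
\]
is the type of an adjoint group, over an infinite field of characteristic different from $2$, that is not universally $R$-trivial.
\end{proposition}

We use Merkurjev's formula \cite[Theorem 1]{Mer96}. For a form $h$ over a field $L$, let $\Hyp(h)\subset L^\times$ be generated by the norms from the finite extensions over which $h$ is hyperbolic. These norms are multipliers of proper similitudes, and the multiplier induces an isomorphism
\begin{equation}\label{merk}
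\PSim(h)(L)/R\simeq\{\text{multipliers of proper similitudes}\}/L^{\times2}\Hyp(h).
\end{equation}
The right side does not change when hyperbolic planes are added to $h$.

Several cases of the proposition are known. Types ${}^2A_n$ with $n\equiv3\pmod4$ and $C_n$ with $n\equiv0\pmod4$ are in \cite{BMT04}. Type ${}^2A_n$ with $n\equiv1\pmod4$, $n\geq5$, is in \cite{BT19}. Gille \cite{Gil97} found an example given by an $8$-dimensional quadratic form of trivial discriminant, and by \eqref{merk} this covers ${}^1D_n$ for all $n\geq4$.

We next treat $C_n$ with $n\equiv2\pmod4$, $n\geq6$; for some cases in which groups of type $C_6$ are $R$-trivial, see \cite{Arc26}. Until the end of Lemma \ref{typeE}, all fields contain $\mathbb{C}$. We write $H^r(L)$ for $H^r(L,\mathbb{Z}/2)$.

\begin{lemma}\label{lambda}
There are a field $E$, a biquadratic field extension $M=E(\sqrt{a_1},\sqrt{a_2})$ and an element $\lambda\in E^\times$ with the following property. Put $a_3=a_1a_2$ and $E_k=E(\sqrt{a_k})$. Then for $k=1,2,3$ we have $\lambda=N_{M/E_k}(x_k)$ for some $x_k\in M$, and $\beta_k=(a_k)\cup(\lambda)\neq0$.
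\end{lemma}
\begin{proof}
Let $a_1,a_2$ be indeterminates. Over $\mathbb{C}(a_1,a_2)$, the three norm equations in the unknowns $x_1,x_2,x_3,\lambda$ define an extension of $\mathbb{G}_m$ by a product of tori, hence a torus. Let $E$ be its function field, and take the generic solution. For each $l$ the torus has a rational point with $\lambda=a_l$, where each $x_k$ is $\sqrt{a_l}$ or $\sqrt{-a_l}$. For $l\neq k$, the class $\beta_k$ specializes there to $(a_1)\cup(a_2)\neq0$.
\end{proof}

Note that $\beta_1+\beta_2+\beta_3=0$. Put $F=E(t_1,t_2)$ and consider the division algebra $D=(a_1,t_1)\otimes(a_2,t_2)$ over $F$, with standard generators $i_1,j_1,i_2,j_2$. It contains $M=E(i_1,i_2)$. Let $\gamma$ be the symplectic involution that negates $i_1,j_1,i_2$ and fixes $j_2$. The pfaffian norm $q$ on the space $V$ of $\gamma$-symmetric elements is an Albert form of $D$ \cite[\S16]{KMRT98}. The elements
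\[
u_1=j_1i_2,\qquad u_2=j_2,\qquad u_3=1
\]
lie in $V$, and $q$ takes the values $-a_2t_1$, $-t_2$, $1$ on them. If $\rho_k$ generates $\operatorname{Gal}(M/E_k)$, then
\begin{equation}\label{sim}
\gamma(x)\,u_k\,x=u_k\,\rho_k(x)x\qquad(x\in M).
\end{equation}

Let $L$ be an extension of $F$. An element $u\in V_L$ with $q(u)\neq0$ defines a hermitian form $\langle u\rangle$ over $(D_L,\gamma)$. For two such elements, set
\[
\Delta(u,u')=(q(u)q(u'))\cup[D]\in H^3(L).
\]
This is the discriminant of \cite{BMT03}. Let $L(q)$ be the function field of the Albert quadric, and put $\cS(L)=\ker\bigl(H^4(L)\to H^4(L(q))\bigr)$.

\begin{lemma}\label{delta}
\begin{enumerate}
\item If $\langle u\rangle$ and $\langle u'\rangle$ are similar, then $\Delta(u,u')=0$.
\item If $\mu$ is a multiplier of both forms, then $(\mu)\cup\Delta(u,u')\in\cS(L)$.
\item The elements of $\cS(L)$ are unramified at every discrete valuation of $L$ that is trivial on $F$.
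\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $u'=e\gamma(y)uy$ with $e\in L^\times$, then $q(u')=e^2\Nrd(y)q(u)$, and $(\Nrd y)\cup[D]=0$.

(2) Over $L(q)$ we have $D\simeq M_2(Q')$ for a quaternion algebra $Q'$. The form $\langle u\rangle$ corresponds to a binary hermitian form $\langle\alpha,\alpha'\rangle$ over $Q'$. Here $\alpha\alpha'\equiv e\,q(u)$ modulo reduced norms, with $e$ independent of $u$. Its trace form is similar to a $3$-fold Pfister form and has $\mu$ as a similarity factor. Hence $(\mu)\cup(e\,q(u))\cup[Q']=0$. Add the same equation for $u'$.

(3) If $\kappa$ is the residue field, the residue lies in the kernel of $H^3(\kappa)\to H^3(\kappa(q))$. By Arason \cite[Satz 5.6]{Ara75}, this kernel is zero unless $q_\kappa$ is a neighbor of an anisotropic $3$-fold Pfister form. A $6$-dimensional form of trivial discriminant is never such a neighbor.
\end{proof}

Let $Y$ be the $F$-variety of pairs $(u,g)\in V\times D$ with $q(u)\neq0$ and $\gamma(g)ug=\lambda u$. Over the open set $q\neq0$ it is a torsor under the symplectic groups of the forms $\langle u\rangle$, so it is smooth and geometrically integral. By \eqref{sim} it has the rational points $P_k=(u_k,x_k)$. Put $F'=F(Y^3)$. The algebra $D_{F'}$ is still a division algebra, because $Y^3$ has a smooth rational point. Let $U_1,U_2,U_3\in V_{F'}$ be the $V$-coordinates of the generic point, and put
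\[
\Delta_{kl}=\Delta(U_k,U_l),\qquad\hat F=F'((s_2))((s_3)),\qquad h=\langle U_1,s_2U_2,s_3U_3\rangle.
\]
Then $\lambda$ is a multiplier of $h$, and $\Delta_{12}+\Delta_{13}+\Delta_{23}=0$.

\begin{lemma}\label{hyp}
If $\lambda\in\hat F^{\times2}\Hyp(h)$, then $\lambda\equiv\lambda_1\lambda_2\lambda_3$ modulo $F'^{\times2}$, where each $\lambda_k\in F'^\times$ is a multiplier of all three forms $\langle U_l\rangle$, and
\[
(\lambda_1)\cup\Delta_{23}=(\lambda_2)\cup\Delta_{13}=(\lambda_3)\cup\Delta_{12}=0.
\]
\end{lemma}
\begin{proof}
We use Springer's theorem for hermitian forms \cite{Lar06}: over an iterated Laurent series field, a Witt class is determined by its residue classes. The four residue forms of $h$ are indexed by $1,s_2,s_3,s_2s_3$, and only the last is hyperbolic. Hence every multiplier of $h$ is, modulo squares, an element of $F'^\times$ that is a multiplier of each $\langle U_l\rangle$. This applies to $N_{L/\hat F}(x)$ for $x\in L^\times$, whenever $L/\hat F$ is finite and $h_L$ is hyperbolic. As $H^4(F')$ injects into $H^4(\hat F)$, it is enough to show that each such norm annihilates some $\Delta_{kl}$.

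Write $L=\ell((s'))((s''))$ with $\ell$ finite over $F'$, and consider the classes of $1,s_2,s_3$ in $L^\times/\ell^\times L^{\times2}$. If they are distinct, all three forms $\langle U_l\rangle$ are hyperbolic over $\ell$. If exactly two agree, the two corresponding forms are similar over $\ell$. In both cases some $\Delta_{kl}$ vanishes over $L$, by Lemma \ref{delta}(1), and the projection formula applies.

If all three classes agree, then $L$ contains $L_1=L_0(\sqrt{c_2s_2},\sqrt{c_3s_3})$, where $L_0=\ell((s_2))((s_3))$ and $c_2,c_3\in\ell^\times$. The group $L_1^\times$ is generated by squares, by $\ell^\times$ and by the two square roots. All of these have square norms in $L_0$, so $N_{L/\hat F}(x)$ is a square.
\end{proof}

\begin{lemma}\label{typeC}
We have $\lambda\notin\hat F^{\times2}\Hyp(h)$. Consequently, for every $m\geq0$ there is an adjoint group of type $C_{6+4m}$ that is not universally $R$-trivial.
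\end{lemma}
\begin{proof}
The second assertion follows from the first and \eqref{merk}, after adding $m$ hyperbolic planes over $D$. Suppose the first is false. With the notation of Lemma \ref{hyp}, put $z=(\lambda_1)\cup\Delta_{12}$. Then
\begin{equation}\label{z}
z=(\lambda_1)\cup\Delta_{12}=(\lambda_1)\cup\Delta_{13},\qquad z+(\lambda)\cup\Delta_{12}=(\lambda_2)\cup\Delta_{23}.
\end{equation}
By Lemma \ref{delta}, $z$ lies in $\cS(F')$ and is unramified on $Y^3$. By Bloch--Ogus purity (see \cite[\S\S3--4]{CT95}), it has a value $z(P)\in H^4(L)$ at each point $P\in Y^3(L)$, for any extension $L/F$. This value lies in $\cS(L)$, because $z$ vanishes on the product of $Y^3$ with the quadric. By Lemma \ref{delta}(3), every element of $\cS(L(t))$ comes from $H^4(L)$. So $z$ takes equal values at $R$-equivalent points of $Y^3(L)$.

A system of parameters at $P$ gives a ring homomorphism $H^*(L(Y^3))\to H^*(L)$ that evaluates unramified classes at $P$. Applying it to \eqref{z}, we get
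\begin{equation}\label{values}
\begin{aligned}
z(P)&=0&&\text{if }\Delta_{12}(P)=0\text{ or }\Delta_{13}(P)=0,\\
z(P)&=(\lambda)\cup\Delta_{12}(P)&&\text{if }\Delta_{23}(P)=0.
\end{aligned}
\end{equation}

Now take $P=(P_1,P_2,P_3)\in Y^3(F)$. Let $\partial\colon H^4(F)\to H^2(E)$ be the iterated residue at $t_2=0$ and $t_1=0$, and put $\zeta=\partial z(P)$. From $\Delta_{12}(P)=(a_2t_1t_2)\cup[D]$ we compute
\[
\partial\bigl((\lambda)\cup\Delta_{12}(P)\bigr)=(\lambda)\cup(a_1a_2)=\beta_3.
\]

Let $\{k,l,m\}=\{1,2,3\}$, let $E'$ be the function field of the conic of $\beta_k$, and put $L=E'(t_1,t_2)$. Then $\lambda$ is the norm of some $g\in E_k\otimes_EE'$. Both $\rho_l$ and $\rho_m$ act nontrivially on $E_k$. So by \eqref{sim}, the equation $\gamma(g)ug=\lambda u$ holds on the whole line through $u_l$ and $u_m$. Since symplectic groups are rational, we obtain a chain of $R$-equivalences in $Y(L)$:
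\[
P_l\sim(u_l,g)\sim(u_m,g)\sim P_m.
\]
For $k=3$, $2$, $1$ respectively, the point $P$ is thus $R$-equivalent over $L$ to $(P_1,P_1,P_3)$, $(P_1,P_2,P_1)$, $(P_1,P_2,P_2)$. By \eqref{values}, $\zeta$ is split by the conics of $\beta_3$ and of $\beta_2$, and $\zeta+\beta_3$ is split by the conic of $\beta_1$. The only Brauer classes split by the conic of $\beta_k$ are $0$ and $\beta_k$. Therefore
\[
\zeta\in\{0,\beta_3\}\cap\{0,\beta_2\}\cap\{\beta_3,\beta_2\}.
\]
This set is empty, because $\beta_1,\beta_2,\beta_3$ are nonzero with sum zero.
\end{proof}

For the exceptional types we twist by a finite abelian subgroup and reduce along totally ramified valuations, as Platonov did for $SK_1$ \cite{Pla76}. The subgroups used for $E_7$ and $E_8$ are those of Chernousov and Serre \cite{CS06}.

\begin{lemma}\label{typeE}
In each of the types ${}^1E_6$, $E_7$, $E_8$ there is an adjoint group $G$ over a rational function field $F$ over $\mathbb{C}$ with $G(F)/R\neq1$.
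\end{lemma}
\begin{proof}
Let $G_0$ be the complex adjoint group, with Lie algebra $\fg$, maximal torus $T$, Weyl group $W$ and root lattice $\Lambda$. Roots have squared length $2$. For $E_7$ and $E_8$, put $p=2$ and $w=-1$, and let $z\in G_0$ be the Chevalley involution. For $E_6$, put $p=3$, and let $z$ be the product of the cyclic permutation matrices in the three factors of a subgroup of type $A_2^3$ containing $T$; let $w$ be its image in $W$. In each case $z$ has order $p$, it lifts $w$, and $1+w+\dots+w^{p-1}=0$. So $A=\langle z\rangle\times T^w$ is an elementary abelian $p$-group, and the character group of $T^w$ is $\Lambda/(1-w)\Lambda$. We write $C(\cdot)$ for centralizers in $G_0$.

\emph{Step 1: the eigenvectors of $A$.} Nonzero elements of $(1-w)\Lambda$ have squared length at least $6$. For roots $\alpha,\beta$, some $j$ satisfies $(\alpha,w^j\beta)\geq0$, so that $|\alpha-w^j\beta|^2\leq4$. Hence no root is trivial on $T^w$, and two roots agree on $T^w$ only if they lie in the same $w$-orbit. It follows that $C(T^w)^\circ=T$ and $\fg^A=0$. Each eigenvector of $A$ either lies in $\operatorname{Lie}T$, or is a sum $\sum_jc_je_{w^j\alpha}$ of root vectors with all $c_j\neq0$. The roots $w^j\alpha$ generate a subgroup $H_\alpha$ of type $A_{p-1}$, and in $\mathfrak{sl}_p$ such a sum is a matrix whose $p$-th power is a nonzero scalar. So \emph{no eigenvector of $A$ is nilpotent}.

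\emph{Step 2: a homomorphism.} The group $C(A)$ normalizes $T$, giving $\phi\colon C(A)\to W$ with $\phi(z)=w\neq1$. We claim that $\phi$ is trivial on $C(A)\cap C(B)^\circ$ whenever $B$ is the kernel of a character of $A$. By Step 1, $C(B)^\circ$ lies in $T$ or in some $H_\alpha$. Let $y\in\phi(C(A)\cap H_\alpha)$, and let $U$ be the span of the $w^j\alpha$. For any root $\beta$ we have $y\beta-\beta\in U$. We also have $y\beta=w^j\beta$ for some $j$, since $y$ fixes $T^w$. If $w^j\neq1$, then $w^j-1$ is invertible and preserves $U$, so $\beta\in U$. Thus $y$ fixes every root outside $U$. These roots span $\Lambda\otimes\mathbb{Q}$, because the root system is irreducible. Hence $y=1$.

\emph{Step 3: the group.} Let $A$ act on $L=\mathbb{C}(y_1,\dots,y_r)$ by scaling the $y_i$ through a basis of its character group. Put $F=L^A$, and let $G$ be the inner twist of $G_0$ by $L/F$. Then
\[
G(F(x))=\{g\in G_0(L(x)):{}^ag=a^{-1}ga\text{ for all }a\in A\},
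\]
and $z\in G(F)$. If $z$ were $R$-equivalent to $1$, there would be $g\in G(F(x))$ with $g(0)=1$ and $g(\infty)=z$. We regard $g$ as a matrix in $\mathrm{SL}(\fg)$.

Fix real numbers $\omega_1,\dots,\omega_r$ that are linearly independent over $\mathbb{Q}$. For $\tau\in\mathbb{R}$, let $\nu_\tau$ be the monomial valuation of $L(x)$ giving weight $\omega_i$ to $y_i$ and weight $\tau$ to $x$. Call $\tau$ \emph{generic} if $\tau\notin\sum\mathbb{Q}\omega_i$; the residue field is then $\mathbb{C}$.

We claim that $g$ is $\nu_\tau$-integral for every $\tau$. By continuity we may assume $\tau$ generic. If the claim fails, there is a monomial $e$ with $\nu_\tau(e)>0$ such that $eg$ is integral with nonzero reduction $\psi\in\operatorname{End}(\fg)$. The endomorphism $\psi$ commutes with $A$ up to a character, so it sends some eigenvector $X$ to a nonzero eigenvector. But $\operatorname{ad}(egX)$ is conjugate to $e\operatorname{ad}(X)$, so $\psi X$ is nilpotent. This contradicts Step 1.

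Let $g_\tau$ be the reduction of $g$. If $\tau$ is generic, then $g_\tau\in C(A)$, and $g_{\tau'}=g_\tau$ for $\tau'$ near $\tau$. Otherwise the residue field is $\mathbb{C}(u)$, for a monomial $u$ of weight $0$ in which $x$ has positive exponent. Let $B\subset A$ be the stabilizer of $u$. Then $g_\tau$ is a rational curve in $C(B)$. Comparing leading terms shows that $g_{\tau'}$ is its value at $u=0$ for generic $\tau'$ slightly above $\tau$, and its value at $u=\infty$ for generic $\tau'$ slightly below. These two values differ by an element of $C(A)\cap C(B)^\circ$.

By Step 2, the function $\phi(g_\tau)$ of generic $\tau$ is constant near every real number, and hence constant. But $g_\tau=1$ for $\tau\gg0$ and $g_\tau=z$ for $\tau\ll0$, a contradiction.
\end{proof}

\begin{lemma}\label{outer}
Suppose that an adjoint group $G$ of inner type over an infinite field $F$ is not universally $R$-trivial. Let $\Gamma$ be a group of automorphisms of its Dynkin diagram. Then over some extension of $F$ there is a form of $G$ that is not universally $R$-trivial, and on whose diagram the Galois group acts through all of $\Gamma$.
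\end{lemma}
\begin{proof}
Let $G_0$ be the split form, embed $G_0\rtimes\Gamma$ in some $\mathrm{GL}_N$, and put $X=\mathrm{GL}_N/(G_0\rtimes\Gamma)$. Let $G'$ be the twist of $G_0$ by the generic fiber of the torsor $\mathrm{GL}_N\to X$. The $\Gamma$-cover $\mathrm{GL}_N/G_0\to X$ is connected, so $G'$ has the required Galois action. By Hilbert's Theorem 90, $G$ is the twist by the fiber over some $x\in X(F)$. The orbit map $g\mapsto gx$ embeds $F(X)$ in the rational function field $F(\mathrm{GL}_N)$, over which $G'$ becomes isomorphic to $G$. Finally, $G(E)/R$ injects into $G(E(\mathrm{GL}_N))/R$ for every $E/F$, by specialization at a general point.
\end{proof}

The known cases and Lemmas \ref{typeC} and \ref{typeE} give all the types in Proposition \ref{nontrivial} except ${}^2D_n$, ${}^{3,6}D_4$ and ${}^2E_6$. Lemma \ref{outer} supplies these.

\section{Two criteria for the failure of weak approximation}

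The first criterion applies to the groups of \S1.

\begin{lemma}\label{crit1}
If $(A,\sigma)$ satisfies (1) and (2) of Proposition \ref{local}, then $G=\PSim(A,\sigma)$ fails weak approximation with respect to $\{v\}$.
\end{lemma}
\begin{proof}
The group of proper similitudes is a $\mathbb{G}_m$-torsor over $G$. Its projection to $G$ is therefore surjective on points over any field, and open on $K_v$-points. Scalars have square multipliers, so the parity of $v(\mu(g))$ is a well-defined, locally constant function on $G(K_v)$. It vanishes on $G(K)$ but not on $G(K_v)$.
\end{proof}

The second applies to the groups of \S2. It combines the choice of valuation in \cite{Bis26} with Saltman's lifting argument for retract rationality \cite{Sal84}.

\begin{lemma}\label{crit2}
Let $G$ be a connected reductive group of dimension $m$ over an infinite field $F$. If $G$ is not universally $R$-trivial, then over $K=F(x_0,\dots,x_m)$ it fails weak approximation with respect to a single discrete valuation.
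\end{lemma}
\begin{proof}
Choose a hypersurface in $\mathbb{A}_F^{m+1}$ birational to $G$. Let $v$ be the valuation it defines, with ring $\cO_v\subset K$ and residue field $F(G)$. By smoothness, the generic point of $G$ lifts to the completion of $\cO_v$, and its lifts form an open subset of $G(K_v)$. If $G(K)$ is dense, some lift lies in $G(\cO_v)$. This means that the inclusion of a dense open set $U\subset G$ factors through an open subset of $\mathbb{A}_F^{m+1}$. So for every extension $E/F$, all points of $U(E)$ are $R$-equivalent. Since $G(E)$ is Zariski dense, $G(E)=U(E)U(E)^{-1}$. Hence $G(E)/R=1$ for all $E$, contrary to the hypothesis.
\end{proof}

\section{The fields and the types where weak approximation fails}

A valuation of a finitely generated field $K$ is \emph{divisorial} if it is defined by a point of codimension one on a normal scheme of finite type over $\mathbb{Z}$ with function field $K$. Replacing $\mathbb{Z}$ by a field $k$ gives the notion of a valuation that is \emph{divisorial over $k$}.

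\begin{theorem}\label{main}
Let $K$ be a field of characteristic different from $2$, with a discrete valuation $v$. Assume one of the following:
\begin{enumerate}
\item[(a)] $K$ is finitely generated and not a global field, and $v$ is divisorial;
\item[(b)] $K$ is finitely generated of transcendence degree at least $3$ over a field $k$, and $v$ is divisorial over $k$;
\item[(c)] $K$ is the function field of a curve over a nonarchimedean local field $k$, and $v$ is trivial on $k$.
\end{enumerate}
Then in each of the types ${}^2D_n$, with $n\geq3$ odd, and ${}^2A_n$, with $n\equiv3\pmod4$, there is an adjoint $K$-group $G$ such that $G(K)$ is not dense in $G(K_v)$.
\end{theorem}
\begin{proof}
We first find a ring $\cO$ as in Proposition \ref{local}. In cases (a) and (b), let $X$ be a model on which $v$ is given by a prime divisor $Z$. After shrinking $X$, we may assume that $X$ and $Z$ are regular. The hypotheses give $\dim Z\geq1$ in case (a) and $\dim Z\geq2$ in case (b). Let $x$ be a point of codimension one on $Z$. In case (c), take a regular projective model $X$ over the ring of integers of $k$ on which the closure $Z$ of $v$ is regular \cite[\S\S8.3 and 9.2]{Liu02}, and let $x$ be the closed point of $Z$.

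In every case $\cO=\cO_{X,x}$ is regular of dimension $2$, and a local equation $f$ of $Z$ is part of a regular system of parameters. The residue field $\kappa$ of $\cO$ is finite or Hilbertian. If it is Hilbertian, a suitable $c$ exists because $X^2-X-Y^2$ is irreducible and separable over $\kappa(Y)$. If $\kappa$ is finite of characteristic $2$, take $c^2$ outside the image of $y\mapsto y^2-y$. If $\kappa$ is finite of odd characteristic, write a nonsquare as $y^2+z^2$ and take $c=z/2y$. Proposition \ref{local} and Lemma \ref{crit1} now give the groups of type ${}^2D_n$.

Let $G$ be the group obtained for $n=3$, and put $K'=K(\sqrt d)$, in the notation of \S1. By \cite[\S15.D]{KMRT98}, $G$ is the projective unitary group of the Clifford algebra, which has degree $4$ over $K'$. Over $K'$ the algebra $Q$ splits, and $h$ corresponds to a form Witt equivalent to a multiple of the norm form of $H=(a,b)_{K'}$. So the Clifford algebra is $M_2(H)$, and $G$ is the projective unitary group of a hermitian form of rank $2$ over $H$.

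Adding $m\geq1$ hyperbolic planes gives an adjoint group $G'$ of type ${}^2A_{4m+3}$. It has a parabolic subgroup whose Levi factor is an extension of $G$ by $R_{K'/K}\mathrm{GL}_m(H)$, a rational group all of whose torsors over fields are trivial. The big cell then shows that $G'$ is stably birational to $G$. Weak approximation with respect to $\{v\}$ is a stable birational invariant of smooth varieties, so it fails for $G'$ as well.
\end{proof}

\begin{remark}
Case (a) is sharp. If $K$ is finitely generated of characteristic different from $2$ and $v$ is divisorial, then all adjoint $K$-groups have weak approximation with respect to $\{v\}$ \emph{if and only if} $K$ is global. In case (b), the bound $3$ cannot be lowered for $k=\mathbb{C}$, since adjoint groups of these types have weak approximation over function fields of complex surfaces \cite[\S4]{CGP04}.
\end{remark}

\begin{theorem}\label{types}
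Let $\mathsf{X}\neq F_4$ be the type of an absolutely simple group, where $C_2$ is counted as $B_2$ and $D_3$ as $A_3$. Over fields of characteristic different from $2$, the following are equivalent:
\begin{enumerate}
\item $\mathsf{X}$ is one of ${}^1A_n$, ${}^2A_{2n}$, $B_n$, $C_{2n+1}$, $G_2$;
\item every adjoint group of type $\mathsf{X}$ is stably rational;
\item every adjoint group of type $\mathsf{X}$ has weak approximation;
\item every adjoint group of type $\mathsf{X}$ has weak approximation with respect to each single discrete valuation.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(2) is known. Adjoint groups of type ${}^1A_n$ are open in a projective space, and those of type $B_n$ are rational by the Cayley transform. Type ${}^2A_{2n}$ is rational by \cite{VK84}, and type $C_{2n+1}$ is stably rational by \cite[Proposition 4]{Mer96}. Groups of type $G_2$ are rational because the variety of maximal tori and all two-dimensional tori are rational \cite{Vos98}. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are standard.

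If (1) fails, then $\mathsf{X}$ occurs in Proposition \ref{nontrivial}. A purely transcendental extension does not change the type of a group, so Lemma \ref{crit2} shows that (4) fails.
\end{proof}

Here, finally, is an instance of Theorem \ref{main} in one variable over $\mathbb{Q}$.

\begin{example}\label{example}
Let $Q$ be the quaternion algebra over $\mathbb{Q}(t)$ with $i^2=3$ and $j^2=t$, and let
\[
G=\PSim\Bigl(\bigl\langle i,\ -2i,\ j+\tfrac t3\,i\bigr\rangle\Bigr).
\]
This is the group of \S1 for $\cO=\mathbb{Z}[t]_{(3,t)}$, $f=t$, $b=3$, $c=1/2$ and $\epsilon=t/3$. Indeed, $a=2$ is not a square modulo $3$, and \eqref{d} holds because
\[
d=t\,(1+t/3)=3\,(t/3)^2\,(1+3/t).
\]
So $G$ is an adjoint group of type ${}^2D_3={}^2A_3$, and $G(\mathbb{Q}(t))$ is not dense in $G(\mathbb{Q}((t)))$. Taking $\cO=\mathbb{Z}_3[t]_{(3,t)}$ instead shows that $G(\mathbb{Q}_3(t))$ is not dense in $G(\mathbb{Q}_3((t)))$.
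\end{example}

\end{document}
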